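\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rO}{\overline{\Omega}}
\newcommand{\lie}{\mathbb{L}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\noproof}{\begin{flushright} \ensuremath{\square} \end{flushright}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}

\begin{document}
\begin{abstract}
We prove that the periodicity operator on the reduced $S^1$-equivariant rational cohomology of the free loop space of a simply connected closed manifold can be nilpotent of any prescribed order. For a simply connected space of finite type it need not be nilpotent at all, and it can vanish for a finite complex which has no positive weights. This settles three problems of Kuribayashi, Naito, Wakatsuki and Yamaguchi on BV-exactness. The proofs use the Hodge decomposition of cyclic homology to turn these questions into lifting problems for cohomology classes.
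\end{abstract}
\title{The periodicity operator on free loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The equivariant cohomology $H^*_{S^1}(LX;\Q)$ of the free loop space of a simply connected space $X$ is a module over $H^*(BS^1;\Q)=\Q[u]$. Multiplication by $u$ is Connes' periodicity operator $S$. Goodwillie \cite{good} proved that every class in the reduced cohomology is annihilated by some power of $S$, and Vigu\'e-Poirrier \cite{vigue} proved that $S$ itself vanishes there when $X$ is formal. Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY} showed that the vanishing of $S$, which they call \emph{BV-exactness}, reduces the string bracket of a manifold to the loop product and the BV operator. They proved that spaces with positive weights are BV-exact and found an elliptic space which is not. They also introduced \emph{$r$-BV-exactness}, a condition on the degeneration of a spectral sequence which they proved to be equivalent to $S^r=0$, and posed the following problems \cite[\S1.1]{KNWY}:
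\begin{enumerate}
\item[(P1)] Must a BV-exact space have positive weights?
\item[(P2)] Does there exist, for every $r>1$, a space which is $r$-BV-exact but not $(r-1)$-BV-exact?
\item[(P3)] Is every space $r$-BV-exact for some finite $r$?
\end{enumerate}
As far as we know, no simply connected space with $S^2\neq0$ has been exhibited before.

We settle all three problems. The answer to (P2) is yes, and the examples can be taken to be rationally elliptic closed manifolds. The answer to (P1) is no, already for a finite complex of dimension six. The answer to (P3) is no for spaces of finite type, but yes for all elliptic spaces and for all spaces whose homotopy Lie algebra has finite global dimension, with explicit bounds. We do not decide (P3) for arbitrary finite complexes.

Our starting point is the idea behind the theorem of Hamilton and Lazarev \cite{HL} on symplectic $C_\infty$-algebras. The operator $S$ lowers the weight in the Hodge decomposition of cyclic homology. On the Harrison summand it therefore lands in the bottom weight, which is just the algebra itself, and this forces the Harrison and cyclic Harrison theories to agree outside the lowest orders, cf. \cite{HL2}. We use the same shift of weights in the other direction: a nonzero class of bottom weight which can be lifted through $r-1$ further weights witnesses $S^{r-1}\neq0$. Such classes are stable under products and pullbacks, so they can be moved from one algebra to another.

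We first find long towers for $S$ in Artinian algebras. Their source is the classical fact that a high power of a function can stay outside its Jacobian ideal; see \cite{reiffen,scherk,barlet} for its relation to de Rham cohomology. Chern--Simons forms, used as in \cite{quillen}, carry the towers to nilpotent Lie algebras. The first nontrivial case of this phenomenon, a nilpotent Lie algebra with nonzero Koszul map, is due to Cornulier \cite{corn}. We then make the example simply connected by taking two copies and raising the degrees of the generators of each by means of a class from the other. Finally, we show that deleting a closed odd generator lowers the order of $S$ by at most one, so that every order occurs.

Section \ref{sec_hodge} recalls the Hodge decomposition and sets up the lifting problem. Section \ref{sec_upper} proves the upper bounds and Section \ref{sec_lower} constructs the long towers. The main theorems are stated and proved in Section \ref{sec_main}.

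\subsection{Notation and conventions}

All vector spaces and cohomology groups are over $\Q$. Gradings are cohomological, except for Quillen models. By a \emph{free algebra} we mean a differential graded algebra $(\Lambda V,d)$ which is free graded commutative on a $\mathbb Z$-graded space $V$, and whose differential has no constant term. Spaces are simply connected and of finite type, and their Sullivan models are generated by a space $V=V^{\geq2}$ of finite type. A space is \emph{elliptic} if its rational homotopy and cohomology are both finite dimensional. It has \emph{positive weights} if its minimal model has an additional multiplicative grading, preserved by $d$, in which the generators have positive weights. Our reference for rational homotopy theory is \cite{FHT}.

\section{The Hodge decomposition}\label{sec_hodge}

\subsection{The de Rham complex}

\begin{defi}
Let $A=(\Lambda V,d)$ be a free algebra. Its de Rham complex is $\Omega_A:=\Lambda(V\oplus sV)$, where $|sv|=|v|+1$, with the differential $D:=d+s$. Here $s$ is the derivation with $s(v)=sv$ and $s(sv)=0$, and $d$ is extended so that $ds+sd=0$. We write $\Omega^p_A$ for the span of the monomials with exactly $p$ factors from $sV$ and call $p$ the \emph{form degree}. The \emph{Hodge filtration} is $F^p:=\bigoplus_{i\geq p}\Omega^i_A$. The augmentation ideal is denoted by $\rO_A$.
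\end{defi}

Since $sv=Dv-dv$, we have
\begin{equation}\label{eqn_free}
\Omega_A=\Lambda(V\oplus DV).
\end{equation}
In particular $\rO_A$ is acyclic. We shall use two known descriptions of $S$.

\begin{theorem}\label{thm_hodge}
\
\begin{enumerate}
\item[(i)] \cite{VB} If $A$ is a Sullivan model of $X$, then
\[ \widetilde H^m_{S^1}(LX):=H^m_{S^1}(LX)/H^m(BS^1)\cong\bigoplus_{p\geq1}H^{m+2p}(F^p\rO_A), \]
and $S$ is induced by the inclusions $F^p\subset F^{p-1}$.
\item[(ii)] \cite{BV}, \cite[\S5.4]{loday} Let $R=\Q\oplus\mathfrak n$ be an augmented commutative algebra and let $A\to R$ be an augmented resolution by a free algebra generated in degrees $\leq0$. Then
\[ HC_m(\mathfrak n)\cong\bigoplus_{p\geq0}H^{2p-m}(\rO_A/F^{p+1}), \]
and $S$ is induced by the projections.
\end{enumerate}
\end{theorem}
\noproof

Part (i) is usually stated for the complex $(\Omega_A[u],d+us)$, with $sv$ placed in degree $|v|-1$. That complex is the direct sum over $p\in\mathbb Z$ of the subcomplexes $\bigoplus_{j\geq0}u^j\Omega_A^{p+j}\cong F^p$, and the reduced summands with $p\leq0$ are acyclic.

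\subsection{The order and the lifting problem}

\begin{defi}
The \emph{order} $\ord(A)$ of a free algebra is the least $r\geq1$ such that, for every $p$, each cocycle in $F^{p+r}\rO_A$ is the coboundary of an element of $F^p\rO_A$. If there is no such $r$ the order is $\infty$. The order of a space is the order of a Sullivan model.
\end{defi}

By Theorem \ref{thm_hodge}, $\ord(X)$ is the least $r\geq 1$ with $S^r=0$ on $\widetilde H^*_{S^1}(LX)$. Thus $X$ is $r$-BV-exact precisely when $\ord(X)\leq r$.

\begin{defi}
A cocycle $b\in A$ is \emph{$r$-closed} if there is an element $\tilde b\in\Omega_A$ of the same degree with $\tilde b\equiv b \bmod F^1$ and $D\tilde b\in F^r$. We call $\tilde b$ a \emph{lift} of $b$.
\end{defi}

Sums and products of $r$-closed cocycles are $r$-closed, and so are their images under maps of free algebras. A lift may always be chosen to have no components of form degree $\geq r$.

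\begin{lemma}\label{lem_closed}
If $A$ contains an $r$-closed cocycle $b$ of positive degree with $[b]\neq0$, then $\ord(A)\geq r$.
\end{lemma}

\begin{proof}
Otherwise $D\tilde b=Dx$ for some $x\in F^1$. The cocycle $\tilde b-x$ is exact in $\rO_A$, and reducing modulo $F^1$ shows that $b$ is exact in $A$.
\end{proof}

\section{Upper bounds}\label{sec_upper}

For a derivation $\theta$ of a free algebra $A$, let $\iota_\theta$ be the derivation of $\Omega_A$ given by $\iota_\theta(v)=0$ and $\iota_\theta(sv)=\theta(v)$. It lowers the form degree by one.

\subsection{Euler derivations}

Part (i) of the next lemma is the standard argument for positive weights, cf. \cite{good,KNWY}. Part (ii) allows the weights to be incompatible with the differential.

\begin{lemma}\label{lem_euler}
Let $E$ be a derivation of $A=(\Lambda V,d)$ which multiplies each element of a homogeneous basis of $V$ by a positive integer, and put $\kappa:=dE-Ed$.
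\begin{enumerate}
\item[(i)] If $\kappa=0$, then $\ord(A)=1$.
\item[(ii)] If $\kappa(V)$ lies in the ideal generated by $m$ odd elements of this basis, then $\ord(A)\leq m+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating on generators gives $\iota_E^2=0$ and $d\iota_E+\iota_Ed=\iota_\kappa$. The operator $L_E:=s\iota_E+\iota_Es$ multiplies each monomial of $\rO_A$ by a positive integer and commutes with $s$ and $\iota_E$. Put
\[ h:=L_E^{-1}\iota_E,\qquad N:=dh+hd. \]
Then $Dh+hD=1+N$, so $N$ commutes with $D$. Both $h$ and $N$ lower the form degree by one. For a cocycle $y\in F^{p+r}\rO_A$ we obtain
\[ y=D\Big(\sum_{i=0}^{r-1}h(-N)^iy\Big)+(-N)^ry, \]
and the sum in brackets lies in $F^p$. Hence $N^r=0$ implies $\ord(A)\leq r$.

If $\kappa=0$, then $d$ commutes with $L_E$ and anticommutes with $\iota_E$, so $N=0$. This proves (i).

In general $\iota_Ed\iota_E=\iota_\kappa\iota_E$, so $hdh=L_E^{-1}\iota_\kappa h$ and therefore
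\[ h(dh)^j=(L_E^{-1}\iota_\kappa)^jh. \]
Let $\mathfrak o\subset\Omega_A$ be the ideal generated by the $m$ odd elements. The operator $L_E^{-1}\iota_\kappa$ maps $\mathfrak o^j$ into $\mathfrak o^{j+1}$, and $\mathfrak o^{m+1}=0$. Thus $h(dh)^{m+1}=0$. As $d^2=h^2=0$, we get $N^{m+2}=(dh)^{m+2}+(hd)^{m+2}=0$.
\end{proof}

\begin{theorem}\label{thm_upper}
Let $X$ be a simply connected space of finite type.
\begin{enumerate}
\item[(i)] If $m:=\dim\pi_{\mathrm{odd}}(X)\otimes\Q$ is finite, then $\ord(X)\leq m+2$. In particular, elliptic spaces have finite order.
\item[(ii)] If the Lie algebra $\mathfrak l:=\pi_*(\Omega X)\otimes\Q$ has finite global dimension $g\geq1$, then $\ord(X)\leq\lceil g/3\rceil$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\Lambda V,d)$ be the minimal model of $X$.

(i) Put $Ev=|v|v$ for even generators and $Ev=(|v|+1)v$ for odd ones. Let $\mathfrak o$ be the ideal generated by $V^{\mathrm{odd}}$. If $v$ is even, then $dv\in\mathfrak o$. If $v$ is odd, then modulo $\mathfrak o$ the element $dv$ is a polynomial of degree $|v|+1$ in even generators. In both cases $\kappa(v)\in\mathfrak o$, and Lemma \ref{lem_euler} applies.

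(ii) Write $d=d_2+d_3+\ldots$, where $d_i(V)\subset\Lambda^iV$, and put $D_0:=d_2+s$. The derivation $Ev=(|v|-1)v$ commutes with $d_2$. By Lemma \ref{lem_euler}, the maps
\begin{equation}\label{eqn_zero}
H(F^p\rO,D_0)\to H(F^{p-1}\rO,D_0)
\end{equation}
are zero. Consequently the connecting map $H(\rO^{p-1},d_2)\to H(F^p\rO,D_0)$ is surjective.

Give a monomial with $q$ factors from $V$ and $p$ factors from $sV$ the \emph{level} $q+2p$. Then $D_0$ raises the level by one, and the remaining terms of $D$ raise it by more. The complex $(\Omega^{p-1},d_2)$ is the cochain complex of $\mathfrak l$ with coefficients in the dual of $\mathrm{Sym}^{p-1}\mathfrak l$, and $q$ is the cochain degree. Its cohomology vanishes for $q>g$. It follows that $H(F^p\rO,D_0)$ is concentrated in levels $2p,\ldots,2p+g-1$.

Let $G^\ell H(F^p\rO)$ consist of the $D$-cohomology classes which have a representative of level $\geq\ell$. This filtration is finite in each degree, and its graded pieces are natural subquotients of $H(F^p\rO,D_0)$. Hence $G^{2p}$ is everything and $G^{2p+g}=0$. Since \eqref{eqn_zero} vanishes, $S$ maps $G^\ell$ into $G^{\ell+1}$. So $S^r$ maps $H(F^p\rO)$ into $G^{2p+r}H(F^{p-r}\rO)$, which is zero when $3r\geq g$.
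\end{proof}

\subsection{Deleting a generator}

\begin{lemma}\label{lem_delete}
Let $A=\Lambda(\eta)\otimes\Lambda V_0$ be a free algebra, where $\eta$ is an odd generator with $d\eta=0$, and put $A_0:=A/(\eta)$. Then
\[ \ord(A)\leq\ord(A_0)+1. \]
If $A$ is the tensor product of the differential algebras $\Lambda(\eta)$ and $A_0$, then $\ord(A)=\ord(A_0)$.
\end{lemma}

\begin{proof}
Write $dv=d_0v+\eta\theta(v)$ for $v\in V_0$, where $d_0$ is the differential of $A_0$. Let $D^\times$ be the de Rham differential of the tensor product of $\Lambda(\eta)$ and $A_0$. As a $D^\times$-complex,
\[ \rO_A=\rO_{A_0}\oplus K,\qquad K:=\rO_{\Lambda(\eta)}\otimes\Omega_{A_0}. \]
The formulae $c((s\eta)^k)=\eta(s\eta)^{k-1}$ and $c(\eta(s\eta)^{k-1})=0$ define a contraction $c$ of $K$. It lowers the form degree by one and takes values in $\eta\Omega_A$. This already proves the last assertion.

Let $\iota:=\iota_{\eta\theta}$. It takes values in $\eta\Omega_A$ and vanishes on $\eta\Omega_A$. Hence $\Phi:=1-\iota$ is an algebra automorphism of $\Omega_A$ with inverse $1+\iota$. For each generator $v$ of $A$ we have $\Phi(v)=v$ and $\Phi(Dv)=D^\times v$. By \eqref{eqn_free}, $\Phi D=D^\times\Phi$.

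Suppose that $\ord(A_0)=r$ is finite, and let $y\in F^{p+r+1}\rO_A$ be a $D$-cocycle. Decompose $\Phi y=y_0+y_1$ with $y_0\in\rO_{A_0}$ and $y_1\in K$. Since $\iota y\in K$, we have $y_0\in F^{p+r+1}$ and $y_1\in F^{p+r}$. Choose $x_0\in F^{p+1}\rO_{A_0}$ with $D^\times x_0=y_0$. Then $y$ is the $D$-coboundary of
\[ \Phi^{-1}(x_0+cy_1)=x_0+\iota x_0+cy_1, \]
and this element lies in $F^p$ because $r\geq1$.
\end{proof}

\section{Long towers}\label{sec_lower}

\subsection{Artinian algebras}

Fix $k\geq1$ and put $n:=2k$. Let $P:=\Q[x_1,\ldots,x_n]$, placed in degree zero, and let $\mathfrak m:=(x_1,\ldots,x_n)$. Then $\Omega_P$ is the usual de Rham complex, with exterior derivative $s$. Put $\vol:=sx_1\cdots sx_n$ and
\[ f:=f_0+f_1,\qquad f_0:=\sum_{i=1}^nx_i^5,\qquad f_1:=\sum_{i=1}^kx_{2i-1}^3x_{2i}^3. \]

\begin{lemma}\label{lem_poly}
There are positive integers $a$ and $c$ such that, for the ideal $I:=(f)+\mathfrak m^c$,
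\[ f^{a+k}\vol\notin s\big(I^{a+1}\Omega^{n-1}_P\big). \]
\end{lemma}

\begin{proof}
Give $x_i$ and $sx_i$ weight one. Let $C^i$ be the quotient of $\Omega^i_P$ by the forms of weight greater than $6k+n-5(n-i)$. These spaces are finite dimensional, and $C^n=(P/\mathfrak m^{6k+1})\vol$. For $a\geq1$ and $i<n$ define $\partial_a:C^i\to C^{i+1}$ by
\[ \partial_a\alpha:=sf\cdot\alpha+\frac{1}{a+n-i}\,f\,s\alpha. \]
The identity $s(f^{a+n-i}\alpha)=(a+n-i)f^{a+n-i-1}\partial_a\alpha$ in $\Omega_P$ shows that $\partial_a^2=0$. As $a\to\infty$, the maps $\partial_a$ converge to $\partial_\infty:=sf\cdot(-)$.

Filter $(C,\partial_\infty)$ by weight. The associated graded complex is a direct sum of homogeneous strands of the Koszul complex of $x_1^4,\ldots,x_n^4$. So $(C,\partial_\infty)$ is exact below degree $n$, and the associated graded of its top cohomology is $P/(x_1^4,\ldots,x_n^4)$. In particular $x_1^3\cdots x_n^3\vol$, whose coefficient has degree $6k$, is not in the image of $\partial_\infty$. Since $\sum x_i\,\partial f/\partial x_i=5f+f_1$, modulo that image we have
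\[ (-5)^kf^k\vol\equiv f_1^k\vol\equiv k!\,x_1^3\cdots x_n^3\vol. \]
Hence $f^k\vol\notin\partial_\infty C^{n-1}$.

For large $a$, each $\partial_a:C^i\to C^{i+1}$ has rank at least that of $\partial_\infty$. Because $\partial_a^2=0$ and $(C,\partial_\infty)$ is exact below degree $n$, induction on $i$ shows that the ranks are equal. For large $a$ the span of $\partial_aC^{n-1}$ and $f^k\vol$ also has dimension at least that of the corresponding span for $\partial_\infty$. Therefore $f^k\vol\notin\partial_aC^{n-1}$ for large $a$.

Fix such an $a$ and put $c:=5a+6k+2$. If the lemma were false, there would be a form $\alpha\in\Omega_P^{n-1}$ with
\[ f^a\big(f^k\vol-(a+1)\partial_a\alpha\big)=f^{a+k}\vol-s(f^{a+1}\alpha)\in\mathfrak m^{c-1}\Omega^n_P. \]
As $f^a$ vanishes to order exactly $5a$, the bracket would be zero in $C^n$, a contradiction.
\end{proof}

\begin{prop}\label{prop_artin}
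Let $\mathfrak n:=\mathfrak m/I$, a finite dimensional nilpotent algebra. Then $S^k\neq0$ on $HC_*(\mathfrak n)$.
\end{prop}

\begin{proof}
Choose a free resolution $A=P\otimes\Lambda W$ of $P/I$, with $W$ in negative degrees, containing a generator $T$ of degree $-1$ with $dT=f$. Put $p:=a+n$ and
\[ y:=(-sT)^{a+k}\vol\in F^{p+k}. \]
Since $D(sT)=-sf$ and $sf\cdot\vol=0$, the element $y$ is a cocycle of degree $n$. Write $y=Dx$ with $x\in\rO_A$. Then $x$ defines a class in $H^{n-1}(\rO_A/F^{p+k})$. By Theorem \ref{thm_hodge}(ii), it suffices to prove that its image in $H^{n-1}(\rO_A/F^p)$ is nonzero. If not, then $y=Dx'$ for some $x'\in F^p$ of degree $n-1$.

By \eqref{eqn_free}, $\Omega_A=\Omega_P\otimes\Lambda(W\oplus DW)$. Let $\pi:\Omega_A\to\Omega_P$ be the map of differential algebras which kills $W$ and $DW$. For $w\in W$ we have $\pi(sw)=-\pi(dw)\in I$. In particular $\pi(y)=f^{a+k}\vol$. A monomial of $x'$ with nonzero image has exactly $n-1$ factors $sx_i$, and hence at least $a+1$ factors from $sW$. So $\pi(x')\in I^{a+1}\Omega_P^{n-1}$, contrary to Lemma \ref{lem_poly}.
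\end{proof}

\subsection{Nilpotent Lie algebras}

We recall two facts about the cyclic cohomology of an associative algebra $\mathfrak n$, not necessarily unital.

The first is from \cite[Part II, \S1]{connes}. A cyclic $j$-cocycle $\tau$ extends to a closed graded trace $\hat\tau$ of degree $j$ on the universal differential algebra $(\Omega^{\mathrm{nc}}\mathfrak n,\delta)$. The class $S^k\tau$ is, up to a nonzero factor, the cup product of $\tau$ with the generator of $HC^{2k}(\Q)$. Explicitly, this cup product is
\begin{equation}\label{eqn_connes}
(a_0,\ldots,a_{j+2k})\mapsto\sum\hat\tau(a_0w_1\cdots w_{j+k}).
\end{equation}
The sum runs over all ways of cutting $a_1,\ldots,a_{j+2k}$ into $j$ single letters, each contributing a factor $\delta a_i$, and $k$ adjacent pairs, each contributing a factor $a_ia_{i+1}$.

The second is from \cite{LQ}; see also \cite[\S10.2]{loday}. Combining a cyclic $q$-cocycle with the matrix trace and antisymmetrising gives a Lie algebra cocycle. The resulting map
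\begin{equation}\label{eqn_LQ}
HC^q(\mathfrak n)\to H^{q+1}(\gl_N(\mathfrak n))
\end{equation}
is injective for large $N$. Indeed, the $GL_N(\Q)$-invariant cochains form a direct summand of the cochain complex. In degrees $\leq N$ they form the free graded commutative algebra on the shifted cyclic cochain complex, and this computation does not use a unit.

\begin{prop}\label{prop_lie}
For every $r\geq2$ there is a finite dimensional nilpotent Lie algebra whose cochain algebra $B$ contains an $r$-closed cocycle $b$ of positive degree with $[b]\neq0$. The degree of $b$ can be taken even and arbitrarily large.
\end{prop}

\begin{proof}
Put $k:=r-1$. By Proposition \ref{prop_artin} and duality, there is a cyclic cocycle $\tau$ on $\mathfrak n$, of some degree $j$, with $S^k\tau\neq0$. Let $B$ be the cochain algebra of the nilpotent Lie algebra $\gl_N(\mathfrak n)$, where $N$ is large. The universal element $\theta\in B^1\otimes M_N(\mathfrak n)$ satisfies $d\theta+\theta^2=0$.

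Consider the algebra $\Omega_B\otimes M_N(\Omega^{\mathrm{nc}}\mathfrak n)$ with the differential $\nabla:=D+\delta$. It carries the graded trace $\Tr:=1\otimes(\hat\tau\circ\tr)$, with values in $\Omega_B$, and $\Tr\nabla=D\Tr$. The curvature of $\theta$ is $\nabla\theta+\theta^2=s\theta+\delta\theta$. Put $\ell:=j+k+1$ and form the Chern--Simons element
\[ \cs:=\ell\int_0^1\theta\,(\lambda\nabla\theta+\lambda^2\theta^2)^{\ell-1}\,d\lambda. \]
The transgression formula gives $D\Tr(\cs)=\Tr\big((s\theta+\delta\theta)^\ell\big)$. Only terms with exactly $j$ factors $\delta\theta$ have nonzero trace, and these have $k+1=r$ factors $s\theta$. Hence $D\Tr(\cs)\in F^r$.

Modulo $F^1$ we have $\lambda\nabla\theta+\lambda^2\theta^2\equiv\lambda\,\delta\theta+(\lambda^2-\lambda)\theta^2$. So $\Tr(\cs)$ is a lift of
\[ b:=\ell\int_0^1\lambda^j(\lambda^2-\lambda)^k\,d\lambda\cdot\sum\Tr(\theta w_1\cdots w_{j+k}), \]
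where the sum is over all words with $j$ letters $\delta\theta$ and $k$ letters $\theta^2$. The integral is nonzero. Moving the coefficients in $B$ to the left produces the same sign for every word, since each letter $\theta^2$ contributes two odd coefficients. Thus $b$ is a nonzero multiple of the Lie algebra cocycle associated with \eqref{eqn_connes}, and $[b]\neq0$ by the injectivity of \eqref{eqn_LQ}.

For the last assertion, take the direct sum of a large even number of copies of the Lie algebra and the product of the corresponding copies of $b$.
\end{proof}

\subsection{Simply connected algebras}

\begin{prop}\label{prop_simply}
For all $r\geq2$ and $e_0\geq2$ there is a Sullivan algebra
\[ A=\Lambda(t_1,t_2,\eta_1,\ldots,\eta_m,y_1,y_2,z_1,z_2), \]
generated in degrees $\geq e_0$, with the following properties:
\begin{enumerate}
\item[(i)] $t_1$ and $t_2$ are closed and even, and all other generators are odd;
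\item[(ii)] $d\eta_i$ lies in the ideal generated by $\eta_1,\ldots,\eta_{i-1}$;
\item[(iii)] $dz_i$ is a power of $t_i$, and modulo $\eta_1,\ldots,\eta_m$ each $dy_i$ is a polynomial in $t_1,t_2$;
\item[(iv)] $\ord(A)\geq r$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $B$ and $b$ from Proposition \ref{prop_lie}, with $b$ of even degree $e\geq e_0$, and choose a lift $\tilde b$ with no components of form degree $\geq r$. By nilpotence, $B$ has generators $\xi_1,\xi_2,\ldots$ of degree one such that $d\xi_i$ is a quadratic polynomial in the earlier ones. Give $\xi_i$ and $s\xi_i$ the weight $w(\xi_i):=2^i$. Every monomial in $d\xi_i$ then has weight less than $w(\xi_i)$. Let $w_0$ be an upper bound for the weights of the monomials in $\tilde b$, and put
\[ K:=r(2w_0+2r+1). \]

Let $C:=C_1\otimes C_2$, where $C_1$ and $C_2$ are copies of $B^{\otimes K}$. Let $\beta_i\in C_i$ be the sum of the $K$ copies of $b$, and let $\tilde\beta_i$ be the sum of their lifts. The K\"unneth component of $[\beta_i]^K$ which has degree $e$ in every factor is $K!\,[b]^{\otimes K}$. Hence
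\begin{equation}\label{eqn_nonzero}
[\beta_1\beta_2]^K\neq0\quad\text{in }H(C).
\end{equation}

Consider the differential algebra
\[ C':=C[t_1,t_2]\otimes\Lambda(\bar y_1,\bar y_2),\qquad|t_i|=e,\quad dt_i=0,\quad d\bar y_i=\beta_i-t_i. \]
Let $A'\subset C'$ be the subalgebra generated by $t_1,t_2$, by
\[ y_1:=t_2^{w_0}\bar y_1,\qquad y_2:=t_1^{w_0}\bar y_2, \]
and by the elements $t_2^{w(\xi)}\xi$ and $t_1^{w(\xi)}\xi$, where $\xi$ runs through the generators of $C_1$ and of $C_2$ respectively. List these last elements as $\eta_1,\ldots,\eta_m$ in order of nondecreasing weight. The algebra $A'$ is free on the given generators, which have degrees $\geq e$. It is closed under $d$ by the choice of the weights and of $w_0$.

Choose $c\geq2$ with $\beta_1^c=\beta_2^c=0$, and put $A:=A'\otimes\Lambda(z_1,z_2)$ with $dz_i=t_i^c$. Properties (i)--(iii) hold by construction. The map $C'\to C$ given by $t_i\mapsto\beta_i$ and $\bar y_i\mapsto0$ restricts to $A'$, and extends to a map $A\to C$ with $z_i\mapsto0$. Put $g:=t_1t_2$. By \eqref{eqn_nonzero}, $[g^K]\neq0$ in $H(A)$. In view of Lemma \ref{lem_closed}, it remains to show that $g^K$ is $r$-closed in $A'$.

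We work in the localisation $\Omega_{A'}[g^{-1}]=\Omega_{C'}[g^{-1}]$, which contains $\Omega_{A'}$. There we have
\[ \tilde\beta_i-D\bar y_i=t_i+\rho_i,\qquad\rho_i:=(\tilde\beta_i-\beta_i)-s\bar y_i\in F^1, \]
and $D(t_i+\rho_i)=D\tilde\beta_i\in F^r$. When written in the generators of $A'$, the elements $\xi$, $s\xi$ and $s\bar y_i$ have denominators dividing $g^{w(\xi)}$, $g^{w(\xi)+1}$ and $g^{w_0+1}$ respectively. Therefore $g^{w_0+r}\rho_i\in\Omega_{A'}$. The point is that this exponent does not depend on the number of copies of $B$.

Write $(t_1+\rho_1)(t_2+\rho_2)=g+\rho$. Then $\rho\in F^1$, $g^{2w_0+2r}\rho\in\Omega_{A'}$ and $D(g+\rho)\in F^r$. By the choice of $K$, the element
\[ \omega:=\sum_{i=0}^{r-1}\binom Ki g^{K-i}\rho^i \]
belongs to $\Omega_{A'}$. It is congruent to $g^K$ modulo $F^1$ and to $(g+\rho)^K$ modulo $F^r$. Hence $D\omega\in F^r$, first in the localisation and therefore in $\Omega_{A'}$. So $\omega$ is the required lift.
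\end{proof}

\section{The Main Theorems: the range of the order}\label{sec_main}

\subsection{Main theorem I: spaces of prescribed order}

We use two standard results. An elliptic space has Poincar\'e duality \cite{halperin}. A simply connected rational homotopy type with Poincar\'e duality, of odd formal dimension at least five, contains a simply connected closed smooth manifold \cite{barge}, \cite[Theorem 13.2]{sull}.

\begin{theorem}\label{thm_main}
\
\begin{enumerate}
\item[(i)] For every $r\geq1$ there is a simply connected, elliptic, closed smooth manifold of order exactly $r$. For $r>1$ it is $r$-BV-exact and not $(r-1)$-BV-exact.
\item[(ii)] There is a simply connected CW complex, with finitely many cells in each dimension, which is not $r$-BV-exact for any $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
A sphere has order one, so let $r\geq2$. Take $A$ from Proposition \ref{prop_simply} and put
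\[ A_i:=A/(\eta_1,\ldots,\eta_i),\qquad0\leq i\leq m. \]
Each $A_i$ is a Sullivan algebra generated in degrees $\geq e_0$. Since $dz_1,dz_2$ is a regular sequence, $A_i$ is quasi-isomorphic to $A_i/(z_1,z_2,dz_1,dz_2)$, which is finite dimensional. So $A_i$ is elliptic.

In $A_m$ the differentials of the odd generators are polynomials in $t_1,t_2$. Giving $t_i$ the weight $|t_i|$ and each odd generator $v$ the weight $|v|+1$, we see from Lemma \ref{lem_euler}(i) that $\ord(A_m)=1$. The generator $\eta_{i+1}$ is closed in $A_i$, so Lemma \ref{lem_delete} gives
\[ \ord(A_i)\leq\ord(A_{i+1})+1. \]
As $\ord(A_0)\geq r$, some $A_i$ has order exactly $r$. If its formal dimension is even, we tensor it with the model of an odd sphere, which by Lemma \ref{lem_delete} does not change the order. The resulting algebra is the model of a simply connected closed smooth manifold. This proves (i).

Taking $e_0>r$ in this construction, we can realise an algebra of order $r$ by an $r$-connected finite complex $X_r$. The wedge $X:=\bigvee_{r\geq2}X_r$ has finitely many cells in each dimension. Each $X_r$ is a retract of $X$, so $\widetilde H^*_{S^1}(LX_r)$ is a direct summand of the $\Q[u]$-module $\widetilde H^*_{S^1}(LX)$. Hence $\ord(X)=\infty$.
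\end{proof}

\begin{rem}
By Theorem \ref{thm_upper}, no elliptic space can serve in part (ii). We do not know whether a finite complex can.
\end{rem}

\subsection{Main theorem II: BV-exactness without positive weights}

\begin{theorem}
There is a simply connected finite complex of dimension six which is BV-exact and has no positive weights.
\end{theorem}

\begin{proof}
We deform the Quillen model of $(S^2\vee S^2)^3$. Let $U_1,U_2,U_3$ be two-dimensional spaces in homological degree one, and let $\mathfrak f_i:=\lie(U_i)$ be the free graded Lie algebras on them. The model is $(\lie(V_0\oplus V_1\oplus V_2),\partial)$, where
\[ V_0=\bigoplus_iU_i,\qquad V_1=\bigoplus_{i<j}U_i\otimes U_j,\qquad V_2=U_1\otimes U_2\otimes U_3 \]
are placed in degrees $1$, $3$ and $5$. Its differential is quadratic and dual to the cup product:
\[ \partial(u_iu_j)=\pm[u_i,u_j],\qquad\partial(u_1u_2u_3)=\sum_i\pm[u_i,u_ju_k]. \]
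Here and below $j<k$ are the two indices different from $i$. Give $V_q$ the index $q$ and extend additively to brackets. Then $\partial$ lowers the index by one. The homology is $\mathfrak l:=\mathfrak f_1\times\mathfrak f_2\times\mathfrak f_3$, and it lies in index zero.

By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak f_i$ has dimensions $2,3,2,3$ in degrees $1,2,3,4$. Its derivations of degree three form the six-dimensional space $\Hom(U_i,(\mathfrak f_i)_4)$. Since $\mathfrak f_i$ has trivial centre, the inner ones form a two-dimensional subspace. Let $O_i$ be the four-dimensional quotient. Choose linear maps
\[ \Theta_i:U_j\otimes U_k\to\Hom(U_i,(\mathfrak f_i)_4) \]
which induce isomorphisms onto $O_i$. Define a derivation $\epsilon$ of degree $-1$ which vanishes on $V_0$ and $V_1$ by
\[ \epsilon(u_1u_2u_3):=\sum_i\Theta_i(u_j\otimes u_k)(u_i)\in\lie(V_0). \]
Then $\partial\epsilon=\epsilon\partial=\epsilon^2=0$. So $\partial+\epsilon$ defines the minimal Quillen model of a finite complex $X$ with cells in dimensions $0$, $2$, $4$ and $6$.

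The derivation $\epsilon$ lowers the index by two. The spectral sequence of the index filtration therefore collapses, and the homotopy Lie algebra of $X$ is again $\mathfrak l$. This has global dimension three, so $X$ is BV-exact by Theorem \ref{thm_upper}(ii).

Suppose that $X$ has positive weights. Multiplication by $2^w$ in weight $w$ is an automorphism of its Sullivan model. It yields an automorphism $\phi$ of the Quillen model whose restriction $g$ to $V_0$ satisfies $|\det g|\neq1$. The classes of square zero in $H^2(X)$ form the union of the three planes $U_i^*$, so $g$ permutes the $U_i$. Replacing $\phi$ by a power, we may assume that $g=g_1\oplus g_2\oplus g_3$. The linear part of $\phi$ is dual to an automorphism of the cohomology ring, so it acts on $V_1$ and $V_2$ by tensor products of the $g_i$. For degree reasons,
\[ \phi(u_ju_k)=(gu_j)(gu_k)+\psi(u_ju_k),\qquad\psi(u_ju_k)\in\lie(V_0), \]
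and the nonlinear terms of $\phi(u_1u_2u_3)$ do not involve $V_2$.

Apply the projection onto $\mathfrak l$, which kills $V_1$, $V_2$ and the image of $\partial$, to the equation $\phi(\partial+\epsilon)(u_1u_2u_3)=(\partial+\epsilon)\phi(u_1u_2u_3)$. The component in $\mathfrak f_i$ reads
\[ g\big(\Theta_i(u_j\otimes u_k)(u_i)\big)-\Theta_i(gu_j\otimes gu_k)(gu_i)=\pm[gu_i,\psi_i(u_ju_k)], \]
where $\psi_i$ is the $\mathfrak f_i$-component of $\psi$. As a function of $gu_i$, the right-hand side is an inner derivation. Hence the isomorphism $U_j\otimes U_k\to O_i$ commutes with $g$.

Put $\Delta_i:=\det g_i$. The determinant of $g$ on $U_j\otimes U_k$ is $(\Delta_j\Delta_k)^2$. Its determinant on $O_i$ is a power of $\Delta_i$. This power is $\Delta_i^6$, because a scalar $\lambda\in GL(U_i)$ acts on the four-dimensional space $O_i$ by $\lambda^3$. Multiplying the three equations $\Delta_i^6=(\Delta_j\Delta_k)^2$ gives $(\det g)^2=1$, a contradiction.
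\end{proof}

\end{document}
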